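\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak h}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{3mm}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The spectrum of the Ornstein--Uhlenbeck operator on Riemannian path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $n$, with curvature tensor $R$. Write Brownian motion from $x_0$ as
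\begin{equation}\label{bm}
dx_t=u_t\circ dB_t,\qquad 0\le t\le T,
\end{equation}
where $u_t:\R^n\to T_{x_t}M$ is the Levi-Civita parallel translate of a fixed orthonormal frame and $B$ is the anti-development. Let $\mu$ be its law on the path space $C_{x_0}(M)$, and let $R_t$, $\Ric_t$ be the curvatures read in the frame $u_t$. Fix $\theta\in\{0,1\}$. The gradient $DF$ of a smooth cylindrical function takes values in $H=L^2([0,T];\R^n)$ and is defined by
$$
D_hF=\la DF,h\ra_H=dF(u_\cdot v^h_\cdot),\qquad
\dot v^h_t+\tfrac{\theta}{2}\Ric_tv^h_t=h_t,\quad v^h_0=0 .
$$
By the integration by parts formulae of \cite{Dr,EL96} it is closable, and so there is a self-adjoint Ornstein--Uhlenbeck operator $\LL=D^*D$ on $L^2(\mu)$. For $\theta=0$ this is the operator of Driver and R\"ockner \cite{DR}. For $\theta=1$ it comes from the damped gradient \cite{FM}, which is the one obtained in \cite{EL96} by filtering the derivative flow.

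When $M$ is flat, $\LL$ is the number operator: its spectrum is $\{0,1,2,\dots\}$ and its eigenspaces are the Wiener chaoses. For curved $M$, Elworthy and Li pointed out in \cite[\S2.1]{ICM} that hardly anything was known about the spectrum $\sigma(\LL)$ beyond the gap above zero. We show that curvature changes its nature. If $M$ is not flat there is $\kappa>0$ with
\begin{equation}\label{bands}
[k,k+\kappa]\subset\sigma(\LL),\qquad k=1,2,\dots
\end{equation}
(Theorem \ref{Tbands}). Our main result is that at high energy these bands merge:
\begin{equation}\label{half}
[\Lambda,\infty)\subset\sigma(\LL)\qquad\hbox{for some }\Lambda<\infty .
\end{equation}
This holds for every $T>0$ and both values of $\theta$, for all non-flat real analytic metrics and, when $n\ge2$, for an open dense set of smooth metrics (Theorem \ref{Thalf1}). For $\theta=1$ it also holds for every smooth metric with $R(x_0)\ne0$ (Theorem \ref{Thalf2}).

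More can be said for $\theta=1$. The chaos decomposition is replaced by a direct integral
\begin{equation}\label{direct}
\LL\ \cong\ 0\oplus\int_{[0,T]}^{\oplus}(1+\K_t)\,dt ,
\end{equation}
where $\K_t$ is the Bochner Laplacian, over the paths up to time $t$, of the bundle with fibre $T_{x_t}M$ (Theorem \ref{Tdirect}). From this we find that every non-flat $M$ has an interval of \emph{absolutely continuous} spectrum. Thus $L^2(\mu)$ has a basis of eigenfunctions if and only if $M$ is flat (Theorem \ref{Tac}). The low bands are separate for small $T$: there are at least $cT^{-1/2}$ gaps, so $\Lambda$ in (\ref{half}) must tend to infinity as $T\to0$ (Theorem \ref{Tgaps}).

One consequence of (\ref{bands}) is that, unless $M$ is flat, no isomorphism of measure spaces carries the Dirichlet form of $\LL$ to that of an abstract Wiener space. This contrasts with path groups, where the flat invariant connections do give such an isomorphism \cite{FF}.

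\bigskip

The mechanism is as follows. A normalized increment of $B$ over a very short interval at time $t$ behaves like a particle of energy one. It is also a vector in $T_{x_t}M$, so it feels the curvature as a magnetic field, which adds an energy depending continuously on $t$. As $t$ varies a band is swept out. For $k$ such particles the field can be made $k$ times as strong, and for large $k$ the bands overlap. We estimate the magnetic energy on flat Wiener space, using a stochastic flow as in \cite{EL96}.

\bigskip

Earlier work concerns the bottom of the spectrum. The gap is due to Fang \cite{Fa}, and the logarithmic Sobolev inequality to Aida and Elworthy \cite{AE} and Hsu \cite{Hs}; see also \cite{CHL}. Relations between the gap and Ricci curvature are given in \cite{Na,FW,CT}. Such estimates do not distinguish a Ricci flat manifold from a torus, whereas (\ref{half}) does. The formula for differentiating It\^o integrals which underlies (\ref{direct}) is not new: see \cite{CF,CM00,EL07}, and the Bochner formula for martingales of \cite{HN}. We prove it because we need its exact domain. Theorem \ref{Tadd} is analogous to one half of the HVZ theorem \cite{RS}, and its proof borrows the idea of two-scale convergence from homogenization. Lemma \ref{Lnull} adapts the commutator estimates used for magnetic Schr\"odinger operators \cite{AHS,HM}.

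We do not determine the spectral type on the half-line. Nor do we know whether (\ref{half}) holds for every non-flat smooth metric, for example when $M$ is flat near $x_0$.

\section{From martingale representation to a direct integral}

In this section we introduce Bochner Laplacians for tensors at $x_t$, show that they depend continuously on $t$, and prove (\ref{direct}).

\bigskip

{\bf A.} Pointwise norms $|\cdot|$ are Hilbert--Schmidt norms, and $\|\cdot\|$ is the norm of $L^2$. Unless indicated otherwise, constants $C$ depend only on $M$ and an upper bound for $T$. Let $\F_t$ be the filtration of $x$, which is also that of $B$, and put $\E_t=\E\{\,\cdot\,|\F_t\}$. Set
$$\bar h_t=\dot v^h_t+\tfrac12\Ric_tv^h_t ,$$
so that $\bar h=h$ when $\theta=1$. By Gronwall's lemma the two versions of $|DF|$ agree up to a factor $e^{CT}$. The domain $\D$ of the closure of $D$ is therefore the same for both. The chain rule holds on $\D$ for $C^1$ maps with bounded derivative. By truncation, the product rule holds whenever all its terms are in $L^2$.

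We use two known facts. For $F\in\D$ and $h\in H$,
\begin{align}
\E D_hF&=\E\, F\int_0^T\la\bar h_t,dB_t\ra, \label{ibp}\\
\E F^2\log\big(F^2/\|F\|^2\big)&\le C\|DF\|^2 . \label{lsi}
\end{align}
See \cite{Dr,EL96} for the first and \cite{AE,Hs,CHL} for the second. By (\ref{lsi}), $0$ is a simple isolated eigenvalue of $\LL$.

Embed $M$ isometrically in $\R^m$ and let $P(x)$ be the orthogonal projection onto $T_xM$. Let $\mathcal S_t$ consist of the $\F_t$-measurable $a\in\D(\R^m)$ with $a\in T_{x_t}M$, and put $\nabla a=P(x_t)Da$. The normal part of $Da$ is bounded by $C|a|$, so $\|a\|^2+\|\nabla a\|^2$ gives an equivalent norm on $\mathcal S_t$. Let $\mathcal S$ be the space of $a\in L^2([0,T];\D(\R^m))$ with $a_t\in\mathcal S_t$ for almost all $t$.

\begin{lemma}\label{Lito}
The map $a\mapsto F=\int_0^T\la a_t,u_tdB_t\ra$ is an isomorphism of $\mathcal S$ onto the elements of $\D$ with mean zero, and
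\begin{equation}\label{dito}
D_hF=\int_0^T\la a_t,u_t\bar h_t\ra dt+\int_0^T\la\nabla_ha_t,u_tdB_t\ra .
\end{equation}
When $\theta=1$,
\begin{equation}\label{energy}
\|DF\|^2=\int_0^T\big(\|a_t\|^2+\|\nabla a_t\|^2\big)dt .
\end{equation}
\end{lemma}

\begin{pf}
First let $F$ be cylindrical, with times $t_1<\dots<t_l$. For $t_i\le t\le t_{i+1}$ we have $\E_tF=f_t(x_{t_1},\dots,x_{t_i},x_t)$, where $f_t$ is smooth and solves the backward heat equation in its last variable. Let $a_t$ be its gradient in that variable. Then $F=\E F+\int_0^T\la a_t,u_tdB_t\ra$, and
$$D_h\E_tF=\sum_{j\le i}d^jf_t(u_{t_j}v^h_{t_j})+\la a_t,u_tv^h_t\ra .$$
This is continuous across the times $t_i$ and vanishes at $t=0$. The terms of the sum solve the backward heat equation, while the Weitzenb\"ock formula gives $(\partial_t+\frac12\tr\nabla^2)a=\frac12\Ric a$. It\^o's formula and the symmetry of second derivatives now yield (\ref{dito}).

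Take $\theta=1$. As an element of $H$, $\nabla a_t$ is supported in $[0,t]$. So (\ref{dito}) says
$$(DF)_s=u_s^{-1}a_s+\int_s^T\la(\nabla a_t)_s,u_tdB_t\ra .$$
The two terms are orthogonal, which gives (\ref{energy}). By closure, martingale representation maps the mean zero part of $\D$ isomorphically onto a closed subspace of $\mathcal S$, and both formulae persist. It also follows that $\E_t$ is a contraction of $\D$, strongly continuous in $t$.

It remains to see that this subspace is dense. The bounded map $b\mapsto(P(x_t)\E_tb_t)_t$ takes $L^2([0,T];\D(\R^m))$ onto $\mathcal S$. Approximate $b$ by step functions with cylindrical values and then refine the partition. This shows that $\mathcal S$ is the closed span of the processes $1_{[s,s']}(t)\,G\,P(x_t)e$, with $e\in\R^m$ and $G$ cylindrical and $\F_s$-measurable. If $\ell(x)=\la e,x\ra$, the integral of such a process is
$$G\Big(\ell(x_{s'})-\ell(x_s)-\tfrac12\int_s^{s'}\Delta\ell(x_r)dr\Big),$$
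which belongs to $\D$.
\end{pf}

{\bf B.} As a matrix, $u_t$ solves $du_t=dP(\circ dx_t)u_t$. In It\^o form this is a linear equation, with coefficients smooth in $x_t$, driven by $dt$ and the martingale part of $x_t$. By Lemma \ref{Lito} its Picard iterates converge in $\D$, so $u_t\in\D$. Its derivative is given by the standard formula for the variation of parallel translation \cite{Dr,CM96}:
\begin{equation}\label{A}
A^t(h):=u_t^*D_hu_t=\int_0^tR_r(\circ dB_r,v^h_r)\ \in\ \so(n).
\end{equation}
Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Applying Lemma \ref{Lito} to the columns of $u$ shows that $B_t\in\D$, with
\begin{equation}\label{DB}
D_hB_t=\int_0^t\bar h_r\,dr-\int_0^tA^r(h)\,dB_r .
\end{equation}

The map $h\mapsto v^h_r$ is adapted and has norm at most $C\sqrt r$. Hence $A^t$ is an It\^o process in $H\otimes\so(n)$ whose drift and diffusion coefficients at time $r$ are bounded by $C\sqrt r$. By It\^o's formula the even moments of its martingale increments are dominated by Gaussian ones. Therefore
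\begin{equation}\label{tail}
\E\exp\Big(\frac{|A^{t'}-A^t|^2}{C\,t'(t'-t)}\Big)\le2,\qquad 0\le t<t'\le T .
\end{equation}

Let $\TT_k=(\R^n)^{\otimes k}$, and let $\rho_k$ be the action of skew matrices on tensors as derivations. For $V\in\D(\TT_k)$ define
$$\nabla^tV=DV+\rho_k(A^t)V,\qquad q_t(V)=\|\nabla^tV\|^2,\qquad\|V\|_t^2=\|V\|^2+q_t(V).$$

\begin{lemma}\label{Lform}
Let $V\in\D(\TT_k)$ and $s\in[0,T]$. For every event $\Gamma$, and for $t<t'$,
\begin{align}
\E 1_\Gamma|V|^2&\le C\|V\|_s^2\big/\log(1/\mu(\Gamma)), \label{ui}\\
\big\|\,|A^{t'}-A^t|\,|V|\,\big\|&\le C\sqrt{t'(t'-t)}\;\|V\|_s . \label{rel}
\end{align}
The constant does not depend on $k$.
\end{lemma}

\begin{pf}
Skew symmetry gives $\la V,DV\ra=\la V,\nabla^sV\ra$, so $|D|V||\le|\nabla^sV|$. By (\ref{lsi}) and the entropy inequality, for any $\phi\ge0$,
$$\E\phi|V|^2\le Cq_s(V)+\|V\|^2\log\E e^\phi .$$
Take for $\phi$ first $1_\Gamma\log(1/\mu(\Gamma))$ and then the exponent in (\ref{tail}).
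\end{pf}

Since $A^0=0$, the lemma shows that all the norms $\|\cdot\|_t$ are finite, and that
\begin{equation}\label{ratio}
\Big(\|V\|_{t'}\big/\|V\|_t\Big)^{\pm1}\le1+Ck\sqrt{t'(t'-t)} .
\end{equation}
So $q_t$ is a closed form on $\D(\TT_k)$, with the cylindrical functions as a core. Let $\LL^k_t$ be its operator. Then $\LL^0_t=\LL$, $\LL^k_0=\LL\otimes1$, and $(1+\LL^k_t)^{-1}$ is norm continuous in $t$.

As $|Du_t|\le C(1+|A^t|)$, the lemma also shows that multiplication by the entries of $u_t$ is bounded on $\D$. Moreover
\begin{equation}\label{gauge}
P(x_t)^{\otimes k}D(u_t^{\otimes k}V)=u_t^{\otimes k}\nabla^tV .
\end{equation}
Thus $\LL^k_t$ is the Bochner Laplacian for $k$-tensors at $x_t$, written in the parallel frame.

\begin{theorem}\label{Tdirect}
Let $\theta=1$. Then $\E_t$ commutes with $\LL^k_t$. If $\K_t$ is the part of $\LL^1_t$ in $L^2(\F_t;\R^n)$, the unitary map
$$(c,V_\cdot)\mapsto c+\int_0^T\la V_t,dB_t\ra$$
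from $\R\oplus\int^\oplus L^2(\F_t;\R^n)dt$ onto $L^2(\mu)$ gives the equivalence (\ref{direct}). The set $\sigma(\LL)$ is contained in $\{0\}\cup[1,\infty)$ and increases with $T$.
\end{theorem}

\begin{pf}
Let $V,V'\in\D(\TT_k)$ with $\E_tV=V$ and $\E_tV'=0$. Then $\nabla^tV$ is $\F_t$-measurable and supported in $[0,t]$. By (\ref{dito}), $\E_t(\nabla^tV')_s=0$ for $s\le t$. Hence $q_t(V,V')=0$, which proves the commutation.

By Lemma \ref{Lito} and (\ref{gauge}) the form of $\LL$ becomes $\int_0^T\|V_t\|_t^2dt$, and its domain consists of all fields for which this is finite. This is the form of the direct integral; the field $(1+\K_t)^{-1}\E_t$ is strongly continuous, hence measurable. Finally, the part of $\LL$ in $L^2(\F_t)$ is the operator for the time interval $[0,t]$, since $\E_t$ preserves cylindrical functions and contracts $\D$.
\end{pf}

\section{Adding a particle at a given time}

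Here $\theta$ may have either value. We show that the spectra of all the operators $\LL^k_t$ appear, translated, inside that of $\LL$.

\begin{theorem}\label{Tadd}
For $0\le t<T$ and $k\ge0$ we have $1+\sigma(\LL^{k+1}_t)\subset\sigma(\LL^k_t)$. Consequently $k+\sigma(\LL^k_t)\subset\sigma(\LL)$.
\end{theorem}

\begin{pf}
Write $\nabla$ for $\nabla^t$. For small $\eps>0$ put
$$Z=\eps^{-1/2}(B_{t+\eps}-B_t),\qquad h_i=\eps^{-1/2}1_{[t,t+\eps]}e_i ,$$
where $e_1,\dots,e_n$ is the standard basis. The $h_i$ tend weakly to zero in $H$. By (\ref{DB}),
$$\nabla Z=\sum_ih_i\otimes e_i+r_\eps,$$
where
$$r_\eps(h)=\eps^{-1/2}\int_t^{t+\eps}\big\{(\bar h_s-h_s)ds-(A^s-A^t)(h)dB_s\big\}.$$
By (\ref{tail}), $|r_\eps|\to0$ in every $L^p$, $p<\infty$.

The standard Gaussian vector $Z$ is asymptotically independent of any fixed variable: for $\xi\in L^2$ and $\psi$ of polynomial growth,
\begin{equation}\label{mix}
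\E\,\xi\psi(Z)-\E\xi\;\E\psi(Z)\to0 .
\end{equation}
Indeed this is clear if $\xi$ depends only on the increments of $B$ outside some interval $[t,t+\delta]$, and such $\xi$ are dense. Testing against bounded variables, and using Cauchy--Schwarz and (\ref{mix}), we obtain:

\medskip\noindent
$(*)$ if $|g_\eps|\le f_\eps|Z|$, any weak $L^2$ limit of $g_\eps$ has norm at most $\sqrt n\limsup\|f_\eps\|$.
\medskip

Suppose the real number $\lambda$ is not in $\sigma(\LL^k_t)$. Take a bounded measurable $\Phi$ with values in $\TT_{k+1}$, let $\Phi\cdot Z$ denote contraction in the last index, and put
$$G=(\LL^k_t-\lambda)^{-1}(\Phi\cdot Z).$$
By (\ref{mix}), $\limsup\|G\|_t\le K\|\Phi\|$ with $K$ independent of $\Phi$. Along a sequence $\eps\to0$ we have weak limits in $L^{3/2}$,
$$G\otimes Z\rightharpoonup U,\qquad\nabla G\otimes Z\rightharpoonup\Xi .$$
We claim that $U\in\D(\TT_{k+1})$, that $\nabla U=\Xi$, and that $\|U\|\le\sqrt nK\|\Phi\|$.

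To see this let $\tau_N(y)=y(1+|y|^2/N^2)^{-1/2}$. This map is bounded, is a contraction, and commutes with orthogonal maps. So
$$\nabla\big(\tau_N(G)\otimes\tau_N(Z)\big)=\tau_N'(G)\nabla G\otimes\tau_N(Z)+\tau_N(G)\otimes\tau_N'(Z)\nabla Z .$$
For fixed $N$ both terms are bounded in $L^2$. The second tends weakly to zero, since $h_i\rightharpoonup0$ and $r_\eps\to0$. After passing to a diagonal subsequence, $\tau_N(G)\otimes\tau_N(Z)$ has a weak limit $U_N$ in $\D$ for each integer $N$, and $\nabla U_N$ is the weak limit of the first term. By $(*)$, both $\|U_N\|$ and $\|\nabla U_N\|$ are at most $\sqrt nK\|\Phi\|$. By H\"older's inequality, as $N\to\infty$,
$$\tau_N(G)\otimes\tau_N(Z)\to G\otimes Z,\qquad
\tau_N'(G)\nabla G\otimes\tau_N(Z)\to\nabla G\otimes Z$$
in $L^1$, uniformly in $\eps$. Thus $U_N\to U$ and $\nabla U_N\to\Xi$ in $L^1$. As $U_N$ is bounded in $\D$, the claim follows.

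Now let $V=\sum V_i\otimes e_i$ be cylindrical with values in $\TT_{k+1}$. The equation for $G$ gives
\begin{equation}\label{test}
\E\la\nabla G,\nabla(V\cdot Z)\ra-\lambda\E\la G,V\cdot Z\ra=\E\la\Phi\cdot Z,V\cdot Z\ra ,
\end{equation}
and
$$\nabla(V\cdot Z)=\nabla V\cdot Z+\sum_ih_i\otimes V_i+V\cdot r_\eps .$$
In the limit the first of these three terms contributes $q_t(U,V)$, because $\nabla V\in L^3$, and the third contributes nothing. By (\ref{ibp}) the second contributes
$$\sum_i\E\la\nabla_{h_i}G,V_i\ra
=\sum_i\E\la G,V_i\ra\int_0^T\la\bar h_i,dB\ra-\sum_i\E\la G,\nabla_{h_i}V_i\ra .$$
Here $\nabla_{h_i}V_i\to0$ in $L^2$. Also $|\bar h_i-h_i|\le C\sqrt\eps$, so the stochastic integral differs from $\la Z,e_i\ra$ by $o(1)$ in $L^2$. The limit is therefore $\E\la U,V\ra$, and (\ref{test}) becomes
$$q_t(U,V)+(1-\lambda)\E\la U,V\ra=\E\la\Phi,V\ra .$$
This says $(\LL^{k+1}_t+1-\lambda)U=\Phi$. Since $\|U\|\le\sqrt nK\|\Phi\|$ and bounded $\Phi$ are dense, the self-adjoint operator $\LL^{k+1}_t+1-\lambda$ is surjective. Hence it is invertible.
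\end{pf}

The holonomy algebras $\hol_x$ form a parallel subbundle of $\so(TM)$ which contains the values of $R$ and of its covariant derivatives. Identify $\hol_{x_0}$ with $\hol\subset\so(n)$ by $u_0$. Then $A^t(h)\in\hol$. So if $E\subset\TT_k$ is a non-zero subspace invariant under $\rho_k(\hol)$, the space $L^2(\mu;E)$ reduces $\LL^k_t$. Consider the min-max values
$$\lambda_j(E,t)=\inf_{\substack{\mathcal N\subset\D(E)\\ \dim\mathcal N=j}}\ \max_{\substack{V\in\mathcal N\\ \|V\|=1}}q_t(V).$$
Each is an eigenvalue or the bottom of the essential spectrum of this part of $\LL^k_t$ \cite[Theorem XIII.1]{RS}. By (\ref{ratio}) each is continuous in $t$. Note that $\lambda_j(E,0)=0$ for $j\le\dim E$, and that the next value is the spectral gap of $\LL$.

\begin{corollary}\label{Csweep}
(i) $1+\sigma(\LL)\subset\sigma(\LL)$. In particular $\sigma(\LL)$ contains the non-negative integers, and the spectral gap is at most $1$, with equality when $\theta=1$.

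(ii) For $E\subset\TT_k$ as above, $j\ge1$ and $t\le T$, the closed interval with end points $k+\lambda_j(E,0)$ and $k+\lambda_j(E,t)$ lies in $\sigma(\LL)$.
\end{corollary}

\begin{pf}
For (i) take $t=0$ in Theorem \ref{Tadd} and recall Theorem \ref{Tdirect}. For (ii) use Theorem \ref{Tadd}, the intermediate value theorem, and the fact that $\sigma(\LL)$ is closed.
\end{pf}

\section{Detecting curvature with a stochastic flow}

{\bf A.} We need lower bounds for $q_t$ in terms of curvature. The vector fields $uv^h$ are awkward for this because their brackets leave the Bismut tangent spaces. We therefore pass to flat Wiener space, where constant vector fields commute.

Let $w$ be Brownian motion on $\R^m$. The gradient system $dx_t=P(x_t)\circ dw_t$ has a solution flow $\xi_t$, and the It\^o map $\I(w)=\xi_\cdot(x_0)$ has law $\mu$. For $g\in L^2([0,T];\R^m)$ write $\partial_g$ for the Malliavin derivative in the direction $\int_0^\cdot g$, and put $\delta(g)=\int_0^T\la g,dw\ra$. Fix $t\in(0,T]$. Then $x_t$ is smooth in Malliavin's sense, and
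\begin{equation}\label{TI}
\partial_gx_t=T\xi_t\int_0^t(T\xi_s)^{-1}P(x_s)g_s\,ds .
\end{equation}
In particular the $\partial_gx_t$ span $T_{x_t}M$ almost surely as $g$ runs through a fixed orthonormal basis.

By a \emph{section of degree $k$} we mean an $(\R^m)^{\otimes k}$-valued Wiener functional $U$, with $U$ and $\partial U$ square integrable, which takes values in $(T_{x_t}M)^{\otimes k}$. Put $\tilde\nabla U=P(x_t)^{\otimes k}\partial U$. The following estimate is of the type proved in \cite{AE,EL07}. We give the argument because the constant matters.

\begin{lemma}\label{Lpull}
If $V\in\D(\TT_k)$ then $\tilde V=(u_t^{\otimes k}V)\circ\I$ is a section, and
$$\|\tilde\nabla\tilde V\|^2\le e^{CT}q_t(V)$$
with $C$ independent of $k$.
\end{lemma}

\begin{pf}
We may take $\theta=1$. It suffices to show that
\begin{equation}\label{pull}
\|\la c,\partial(F\circ\I)\ra\|^2\le e^{CT}\|\la c,DF\ra\|^2
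\end{equation}
for cylindrical $F$ with values in $\R^d$ and bounded measurable $c:C_{x_0}(M)\to\R^d$. For then (\ref{pull}) extends by closure to $F\in\D(\R^d)$. We apply it to $F=u_t^{\otimes k}V$, let $c$ run through the rows of $P(x_t)^{\otimes k}$, and use (\ref{gauge}).

Put $J_{s,r}=u_r^{-1}T\xi_r(T\xi_s)^{-1}u_s$. By \cite{EY} there is a Brownian motion $\beta$, independent of $x_\cdot$, such that
$$d_rJ_{s,r}=S_r(d\beta_r)J_{s,r}-\tfrac12\Ric_rJ_{s,r}dr .$$
Here $S_r$ is the shape operator in parallel frames, a bounded function of $x_\cdot$. Let $W_{s,r}$ solve the same equation without the noise term. Write $\la c,d F(uv)\ra=\sum_j\la\phi_j,v_{t_j}\ra$ and set
$$\eta_s=\sum_{t_j>s}J_{s,t_j}^*\phi_j,\qquad\bar\eta_s=\sum_{t_j>s}W_{s,t_j}^*\phi_j .$$
By (\ref{TI}) the two squared norms in (\ref{pull}) are $\E\int|\eta_s|^2ds$ and $\E\int|\bar\eta_s|^2ds$. Condition on $x_\cdot$ and expand $J$ in iterated integrals:
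$$\eta_s=\bar\eta_s+\sum_{l\ge1}\int_{s<r_1<\dots<r_l<T}
W_{s,r_1}^*S_{r_1}(d\beta_{r_1})^*\cdots W_{r_{l-1},r_l}^*S_{r_l}(d\beta_{r_l})^*\,\bar\eta_{r_l}.$$
The terms are orthogonal, so
$$\E\{|\eta_s|^2\,|\,x_\cdot\}\le|\bar\eta_s|^2+C\int_s^Te^{C(r-s)}|\bar\eta_r|^2dr .$$
Integration in $s$ gives (\ref{pull}).
\end{pf}

On smooth sections $[\tilde\nabla_g,\tilde\nabla_{g'}]=\rho_k(Y_{gg'})$, where $Y_{gg'}=R(\partial_gx_t,\partial_{g'}x_t)$. Smooth sections are dense, as one sees by projecting smooth functionals. So Gaussian integration by parts gives, for any section $U$ and any bounded section $U'$,
\begin{equation}\label{comm}
\begin{split}
\E\la\rho_k(Y_{gg'})U,U'\ra={}&\E\la\tilde\nabla_{g'}U,\ \delta(g)U'-\tilde\nabla_gU'\ra\\
&-\E\la\tilde\nabla_gU,\ \delta(g')U'-\tilde\nabla_{g'}U'\ra .
\end{split}
\end{equation}

\bigskip

{\bf B.} The operator $\rho_k(Y)$ has norm of order $k$, while the right hand side of (\ref{comm}) is bounded independently of $k$. This constrains tensors of high degree and bounded energy. On tensors of degree $k$ write $\hat Y=\rho_k(Y)/k$, an operator of norm at most $|Y|$.

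\begin{lemma}\label{Lnull}
Let $V_k\in\D(\TT_k)$ satisfy $\sup_k\|V_k\|_t<\infty$, where $k$ runs through an infinite set of integers. Let $Y=\nabla^jR(X_1,\dots,X_{j+2})(x_t)$, where $j\ge0$ and the $X_i$ are smooth vector fields. Then $\hat Y\tilde V_k\to0$ in probability.
\end{lemma}

\begin{pf}
Call a sequence of sections $U_k$ of degree $k$ \emph{tame} if $\|U_k\|_\infty+\|\tilde\nabla U_k\|$ is bounded. Call a random element $Y$ of $\so(T_{x_t}M)$ \emph{null} if $\hat YU_k\to0$ in probability for every tame sequence. A finite linear combination of null elements with random coefficients is null. So is an element which agrees with null elements on events of probability arbitrarily close to one.

Suppose $Y$ is smooth in Malliavin's sense. Then $Y$ is null if and only if
\begin{equation}\label{crit}
\E\la\hat YU_k,U_k'\ra\to0\quad\hbox{for all tame }U_k,\ U'_k .
\end{equation}
Indeed if $Y$ is null then $\hat YU_k\to0$ in $L^2$, by dominated convergence. For the converse use the tame sequence $U_k'=(1+|Y|^2)^{-1}\hat YU_k$.

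Dividing (\ref{comm}) by $k$ shows that each $Y_{gg'}$ is null. Next suppose $Y$ is smooth and null, and let $Y'=P(x_t)(\partial_gY)P(x_t)$ be its covariant derivative. Integration by parts and the skew symmetry of $\hat Y$ give
$$\E\la\hat Y'U_k,U_k'\ra=\E\la\hat YU_k,\delta(g)U_k'-\tilde\nabla_gU_k'\ra+\E\la\tilde\nabla_gU_k,\hat YU_k'\ra\to0 .$$
So $Y'$ is null. Since the $\partial_gx_t$ span $T_{x_t}M$, induction on $j$ shows that every $Y$ in the statement is null.

Finally, $\tilde V_k(1+|\tilde V_k|^2)^{-1/2}$ is tame by Lemma \ref{Lpull}, and $|\tilde V_k|$ is bounded in probability.
\end{pf}

{\bf C.} The last lemma of this section bounds the number of states of energy less than $1$ by the dimension of the part of the fibre which they occupy. It combines the inequality of Araki and Yamagami \cite{AY} with the fourth moment case of the non-commutative Khintchine inequality \cite{LP}. Both are checked in the proof.

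\begin{lemma}\label{Lcount}
Let $U_1,\dots,U_N$ be sections of degree $k$, orthonormal in $L^2$, with $\|\tilde\nabla U_i\|^2\le\gamma$. For any random orthogonal projection $\Pi$ in $(T_{x_t}M)^{\otimes k}$,
$$1-\gamma\le\max_i\|(1-\Pi)U_i\|+3\Big(\frac{\E\tr\Pi}{N}\Big)^{1/4}.$$
\end{lemma}

\begin{pf}
Let $U$ be the matrix with columns $U_i$. Put $S=(U^*U)^{1/2}$, so that $\E S^2=I_N$, and put $S_\eps=(U^*U+\eps)^{1/2}$. Then
$$S_\eps\,\partial_gS_\eps+\partial_gS_\eps\,S_\eps=U^*\tilde\nabla_gU+(\tilde\nabla_gU)^*U .$$
Take a singular value decomposition $Uf_i=s_if_i'$, with $f_i'=0$ if $s_i=0$, and let $y_{ij}=\la f_i',\tilde\nabla_gUf_j\ra$. In the basis $f_i$,
$$(\partial_gS_\eps)_{ij}=\frac{s_iy_{ij}+s_jy_{ji}}{\sqrt{s_i^2+\eps}+\sqrt{s_j^2+\eps}},$$
and the square of this is at most $y_{ij}^2+y_{ji}^2$. Hence $\|\partial S_\eps\|^2\le2\gamma N$.

Let $S'$ be the projection of $S$ on the Wiener chaoses of orders $0$ and $1$. The number operator is at least $2$ on their complement. Letting $\eps\to0$ we obtain $\|S-S'\|^2\le\gamma N$, and so
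\begin{equation}\label{low}
(1-\gamma)N\le\|S'\|^2=\E\tr(S'S).
\end{equation}

Write $S'=Q_0+\sum_{i\ge1}\zeta_iQ_i$, with symmetric matrices $Q_i$ and independent standard Gaussians $\zeta_i$. Since $\|S'f\|\le\|Sf\|=|f|$ for $f\in\R^N$, we have $\sum_{i\ge0}Q_i^2\le I_N$. Wick's formula, together with $\tr(Q_iQ_jQ_iQ_j)\le\tr(Q_i^2Q_j^2)$, gives
$$\E\tr\Big(\sum_{i\ge1}\zeta_iQ_i\Big)^4\le3\tr\Big(\sum_{i\ge1}Q_i^2\Big)^2\le3N .$$
Therefore $(\E\tr S'^4)^{1/4}\le3N^{1/4}$.

By polar decomposition $S=O^*(1-\Pi)U+O^*\Pi U$ for a partial isometry $O$. H\"older's inequality, for traces and then for expectations, yields
$$\E\tr(S'S)\le N^{1/2}\|(1-\Pi)U\|+3N^{1/4}(\E\tr\Pi)^{1/4}N^{1/2}.$$
Combine this with (\ref{low}) and divide by $N$.
\end{pf}

\section{Bands, gaps and absolutely continuous spectrum}

From now on $\lambda_j(t)$ stands for $\lambda_j(\R^n,t)$, the min-max values of $\LL^1_t$.

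\begin{theorem}\label{Tbands}
Let $\theta\in\{0,1\}$. If $M$ is flat, $\LL$ has pure point spectrum $\{0,1,2,\dots\}$. Otherwise $\lambda_n(t)>0$ for all small $t>0$, and (\ref{bands}) holds for some $\kappa>0$.
\end{theorem}

\begin{pf}
If $M$ is flat, cylindrical functions of $x$ are smooth cylindrical functions of $B$. Conversely $B_t\in\D$, and (\ref{DB}) identifies $D$ with the Malliavin derivative for $B$. So $\LL$ is the number operator.

In general $0=\lambda_n(0)<\lambda_{n+1}(0)$. So for small $t>0$ the numbers $\lambda_1(t),\dots,\lambda_n(t)$ are eigenvalues. Suppose $\lambda_n(t)=0$. Then the kernel of $\nabla^t$ has dimension $n$. Each $V$ in it has $D|V|=0$, and so has constant length. By polarization, an orthonormal basis of the kernel is an orthonormal basis of $\R^n$ at almost every path. Lemma \ref{Lpull} and (\ref{comm}) give $Y_{gg'}\tilde V=0$ for these $V$, whence $R(x_t)=0$ almost surely. Since $x_t$ has full support, $M$ is flat.

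If $M$ is not flat, we can therefore take $\kappa=\lambda_n(t)$ in Corollary \ref{Csweep}.
\end{pf}

\begin{theorem}\label{Tac}
Let $\theta=1$. If $M$ is not flat, the absolutely continuous spectrum of $\LL$ contains $[1,1+\kappa]$ for some $\kappa>0$.
\end{theorem}

\begin{pf}
Choose $t_0>0$ so that, for $t\le t_0$, we have $\lambda_{n+1}(t)\ge\frac34$ and $q_t(c)\le\frac14|c|^2$ for constant $c\in\R^n$. The spectral subspace $\mathcal N_t$ of $\LL^1_t$ for $[0,\frac14]$ then has dimension $n$. The corresponding subspace for $\K_t$ has dimension at least $n$, since constants are $\F_t$-measurable. Hence $\mathcal N_t\subset L^2(\F_t;\R^n)$.

We claim that $\lambda_n$ is Lipschitz on $[0,t_0]$. Let $t'=t+\eps$, $\alpha=A^{t'}-A^t$ and $p=q_{t'}-q_t$. By (\ref{rel}),
$$|p(V,V')|\le C\sqrt\eps\,\|V\|_t\|V'\|_t .$$
For $V\in\mathcal N_t$ both $V$ and $\nabla^tV$ are $\F_t$-measurable, while $|\E_t\alpha|\le C\eps$. So there is the better bound
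$$|p(V,V)|=\big|\,2\E\la\nabla^tV,\alpha V\ra+\|\alpha V\|^2\big|\le C\eps\|V\|^2 .$$
Using $\mathcal N_t$ as a trial space gives $\lambda_n(t')\le\lambda_n(t)+C\eps$.

For the opposite inequality write $V=V_0+V_1$, with $V_0\in\mathcal N_t$ and $V_1\perp\mathcal N_t$. Then $q_t(V_1)\ge\frac34\|V_1\|^2$. For small $\eps$ the two bounds on $p$ give
\begin{align*}
q_{t'}(V)&\ge q_t(V_0)-C\eps\|V_0\|^2-C\sqrt\eps\,\|V_0\|\,q_t(V_1)^{1/2}+(1-C\sqrt\eps)q_t(V_1)\\
&\ge q_t(V_0)-C'\eps\|V_0\|^2+\tfrac38\|V_1\|^2 .
\end{align*}
If $V$ is orthogonal to the first $n-1$ eigenvectors of $\LL^1_t$, this is at least $(\lambda_n(t)-C'\eps)\|V\|^2$. So $\lambda_n(t')\ge\lambda_n(t)-C'\eps$, and the claim is proved.

The eigenprojection for $\lambda_n(t)$ is measurable in $t$, so we can choose unit eigenvectors $V_t$ measurably. By Theorem \ref{Tdirect} the isometry
$$\phi\mapsto\int_0^{t_0}\phi(t)\la V_t,dB_t\ra,\qquad\phi\in L^2[0,t_0],$$
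identifies multiplication by $1+\lambda_n(t)$ with a part of $\LL$.

Let $\Gamma$ be the set where $\lambda_n'$ exists and is non-zero. By the area formula for Lipschitz functions, $\lambda_n$ maps the complement of $\Gamma$ to a null set. By the same formula it maps Lebesgue measure on $\Gamma$ to the measure with density
$$y\mapsto\sum_{t\in\Gamma,\ \lambda_n(t)=y}|\lambda_n'(t)|^{-1}.$$
This is positive for almost all $y$ in $[0,\kappa]$, where $\kappa=\max_{t\le t_0}\lambda_n(t)$. By Theorem \ref{Tbands}, $\kappa>0$.
\end{pf}

\begin{theorem}\label{Tgaps}
Let $\theta=1$ and $T\le1$. Every $\lambda\in\sigma(\LL)$ lies within $CT\lambda^2$ of an integer. In particular there is $c>0$ such that $\sigma(\LL)$ has at least $cT^{-1/2}$ gaps for all small $T$.
\end{theorem}

\begin{pf}
Let $L$ be the part of $1+\LL\otimes1$ in $L^2(\F_t;\R^n)$, and let $L'=1+\K_t$. By (\ref{ratio}), $a^{-1}L\le L'\le aL$ as forms, where $a=1+\eta$ and $\eta=CT$.

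Suppose $[\lambda/a,a\lambda]$ misses $\sigma(L)$. Split $V=V_-+V_+$ according to the spectrum of $L$ below and above $\lambda$. The form of $L'-\lambda$, evaluated on the pair $(V,V_+-V_-)$, is then at least a positive multiple of $\|V\|_0^2$. So $\lambda\notin\sigma(L')$.

It follows that for $\lambda\in\sigma(L')$ there is $\nu\in\sigma(\LL)$ with
$$|\lambda-1-\nu|\le\eta\lambda .$$
By (\ref{direct}) the non-zero spectrum of $\LL$ lies in the closure of $\bigcup_t\sigma(1+\K_t)$. So the same conclusion holds for every non-zero $\lambda\in\sigma(\LL)$.

If $\eta\lambda\le\frac12$ then $\nu\le\lambda-\frac12$, and iteration reaches $0$ in at most $2\lambda$ steps. Hence $\lambda$ is within $2\eta\lambda^2$ of an integer. If $\eta\lambda>\frac12$ this is trivial, as $\lambda\ge1$. The last assertion follows because the non-negative integers are in the spectrum, while the half-integers below $(4\eta)^{-1/2}$ are not.
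\end{pf}

\section{The spectrum contains a half-line}

By Corollary \ref{Csweep}(i), to prove (\ref{half}) it is enough to find one interval $[k,k+1]$ in the spectrum.

\bigskip

{\bf A.} Consider the condition

\medskip\noindent
{\bf (H)} $M$ is not flat, and the operators $\nabla^jR(v_1,\dots,v_{j+2})$, for $j\ge0$ and $v_i\in T_{x_0}M$, span $\hol_{x_0}$.
\medskip

For a real analytic metric these operators always span the holonomy algebra \cite[Chapter II, \S10 and Chapter III, \S9]{KN}. So (H) holds at every point of a non-flat analytic manifold. For $n\ge2$ it also holds if the curvature operator at $x_0$ is invertible, which is an open and dense condition on smooth metrics.

\begin{theorem}\label{Thalf1}
Assume (H). For $\theta\in\{0,1\}$ and every $T>0$, the spectrum of $\LL$ contains a half-line.
\end{theorem}

\begin{pf}
Let $Y_a$ be an orthonormal basis of $\hol$. The Casimir operator $-\sum_a\rho_k(Y_a)^2$ on $\TT_k$ commutes with $\rho_k(\hol)$. Its largest eigenvalue is at least $k^2/n$, since the operator norm of $\rho_k(Y_1)$ is $k$ times that of $Y_1$. Let $E_k$ be the corresponding eigenspace. It is invariant, and
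\begin{equation}\label{cas}
\sum_a|\hat Y_av|^2\ge|v|^2/n,\qquad v\in E_k .
\end{equation}

By (H), finitely many of the fields $\nabla^jR(X_1,\dots,X_{j+2})$ span $\hol_x$ for all $x$ in a neighbourhood $O$ of $x_0$. Using (\ref{ui}), fix $t>0$ so small that
$$\E1_{\{x_t\notin O\}}|V|^2\le\tfrac12\qquad\hbox{whenever }\|V\|_t^2\le2,$$
for tensors of any degree.

Suppose $\lambda_1(E_k,t)<1$ for every $k$. Choose $V_k\in\D(E_k)$ with $\|V_k\|=1$ and $q_t(V_k)\le1$. On $\{x_t\in O\}$ each $u_tY_au_t^{-1}$ is a linear combination of our spanning fields, with coefficients independent of $k$. By Lemma \ref{Lnull} and (\ref{cas}), $V_k\to0$ in probability on that event. By (\ref{ui}) the $|V_k|^2$ are uniformly integrable. Hence $\limsup\|V_k\|^2\le\frac12$, a contradiction.

So $\lambda_1(E_k,t)\ge1$ for some $k$, and Corollary \ref{Csweep}(ii) gives $[k,k+1]\subset\sigma(\LL)$.
\end{pf}

{\bf B.} Without (H), some vectors of $E_k$ may feel no curvature near $x_0$, and the lowest eigenvalue may stay small. We then follow two other branches. One descends from $1$, and the other rises from $0$ to arbitrarily near $1$.

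\begin{lemma}\label{Ldown}
Let $\theta=1$ and $R(x_0)\ne0$. Then $[2-\eps,2]\subset\sigma(\LL)$ for some $\eps\in(0,1)$.
\end{lemma}

\begin{pf}
Since $\lambda_{n+1}(0)=1$, it suffices by Corollary \ref{Csweep}(ii) to show that $\lambda_{n+1}(t)<1$ for small $t>0$. On $n\times n$ matrices consider the quadratic form
$$Q(b)=\sum_{i,j}\la R_0(e_i,e_j)be_i,be_j\ra .$$
Its symmetric matrix has entries $\la R_0(e_i,e_j)e_a,e_c\ra$, indexed by the pairs $(i,a)$ and $(j,c)$. This matrix is non-zero and has zero diagonal. So there is $b$ with $|b|=1$ and $Q(b)<0$.

Put $V=t^{-1/2}bB_t$ and $h_j=t^{-1/2}1_{[0,t]}e_j$. Then $\E V=0$ and $\|V\|=1$. By (\ref{DB}),
$$\nabla^tV=\sum_jh_j\otimes be_j+r,\qquad
r=t^{-1/2}\Big(A^tbB_t-b\int_0^tA^sdB_s\Big),$$
and $\|r\|=O(t)$ by (\ref{tail}). From (\ref{A}) we have, in $L^2$,
$$A^t(h_j)=t^{-1/2}\int_0^ts\,R_0(dB_s,e_j)+O(t^{3/2}).$$
Hence $\E r(h_j)=\frac t2\sum_iR_0(e_i,e_j)be_i+O(t^{3/2})$, and
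$$q_t(V)=1+tQ(b)+O(t^{3/2}).$$

For constant $c\in\R^n$ we have $q_t(c)\le Ct^2|c|^2$, and so $|q_t(c,V)|\le Ct|c|$. For $y\in\R$ this gives
\begin{align*}
q_t(c+yV)-\|c+yV\|^2\le{}&-(1-Ct^2)|c|^2+Ct|c||y|\\
&+(tQ(b)+Ct^{3/2})y^2 .
\end{align*}
For small $t$ the right hand side is negative unless $(c,y)=0$. We have thus found a trial space of dimension $n+1$ on which the energy is less than $1$.
\end{pf}

\begin{theorem}\label{Thalf2}
Let $\theta=1$ and suppose $R(x_0)\ne0$. For every $T>0$ the spectrum of $\LL$ contains a half-line.
\end{theorem}

\begin{pf}
Take $\eps$ from Lemma \ref{Ldown}. By Corollary \ref{Csweep}(i), $[k+1-\eps,k+1]\subset\sigma(\LL)$ for every $k\ge1$. It remains to find one $k\ge1$ with $[k,k+1-\eps]\subset\sigma(\LL)$.

For this purpose we may decrease $T$, keeping $\eps$ fixed, by Theorem \ref{Tdirect}. Choose vector fields with $R(X_1,X_2)(x_0)\ne0$. Put $t=T$ and $Y=R(X_1,X_2)(x_T)$, and let $\gamma=(1-\eps)e^{CT}$ with $C$ as in Lemma \ref{Lpull}. Take $T$ so small that
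\begin{equation}\label{choice}
1-\gamma>3\,\mu(Y=0)^{1/4}.
\end{equation}

Let $E_k\subset\TT_k$ now be the symmetric tensors, and let
$$N_k=\dim E_k\ge k^{n-1}/(n-1)!\,.$$
Since $\lambda_{N_k}(E_k,0)=0$, Corollary \ref{Csweep}(ii) finishes the proof if $\lambda_{N_k}(E_k,T)\ge1-\eps$ for some $k$. Suppose not. Then for every $k$ there are orthonormal $V_{k,1},\dots,V_{k,N_k}$ in $\D(E_k)$ with $q_T(V_{k,i})\le1-\eps$. By Lemma \ref{Lpull} the sections $\tilde V_{k,i}$ satisfy the hypothesis of Lemma \ref{Lcount}.

Fix $\delta>0$. Let $\Pi_k$ project onto the spectral subspace of $-\hat Y^2$ for $[0,\delta^2]$, inside the symmetric tensors at $x_T$. For symmetric $v$ we have $|(1-\Pi_k)v|\le\delta^{-1}|\hat Yv|$. Apply Lemma \ref{Lnull} and the uniform integrability (\ref{ui}) to a maximizing choice of $i$ for each $k$. This gives
$$\max_i\|(1-\Pi_k)\tilde V_{k,i}\|\to0 .$$

To estimate the rank of $\Pi_k$ when $Y\ne0$, let the eigenvalues of $Y$ be $\sqrt{-1}\,y_j$, ordered so that $y_1=-y_2\ge|Y|/\sqrt n$. On symmetric tensors $\rho_k(Y)$ has the eigenvalues $\sqrt{-1}\sum m_jy_j$, where the $m_j$ are non-negative integers with sum $k$. There are at most $(k+1)^{n-2}$ choices of $m_3,\dots,m_n$. For each choice the sums $\sum m_jy_j$ form an arithmetic progression with step $2y_1$, and at most $1+\delta k/y_1$ of them lie in $[-\delta k,\delta k]$. Hence
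$$\frac{\tr\Pi_k}{N_k}\le\min\Big\{1,\ C\Big(\frac1k+\frac{\delta}{|Y|}\Big)\Big\},$$
where the right hand side is read as $1$ when $Y=0$.

Insert these two estimates in Lemma \ref{Lcount}. Letting $k\to\infty$ and then $\delta\to0$ gives $1-\gamma\le3\mu(Y=0)^{1/4}$, contrary to (\ref{choice}).
\end{pf}

\end{document}
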